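# Short proofs for Problems 3.46 and 21.8 of the Kourovka Notebook

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Doorn, Judin, Monticone and Morrison constructed a group with exactly two maximal locally soluble normal subgroups, answering a question of Plotkin. We give a much shorter proof using a different group. With no extra work it gives exactly $n$ such subgroups, for every $n\ge 1$. We also give a short elementary proof of their theorem, found independently by Pan, on groups generated by horizontal class transpositions.

## 1. Introduction

The paper [DJMM] solves eight unrelated problems from the Kourovka Notebook [KM], with arguments found by the system Aristotle. We take its main theorem to be its lead result, Theorem 2.1, and reprove it in a stronger form. We do the same for Theorem 6.1, which has the only other long proof in that paper. We make no claim about the other six results.

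### Maximal locally soluble normal subgroups

A group is *locally soluble* if its finitely generated subgroups are soluble. Baumslag, Kovács and Neumann [BKN] showed that a product of two locally soluble normal subgroups need not be locally soluble. Plotkin asked whether a group can have more than one, but finitely many, maximal locally soluble normal subgroups [KM, Problem 3.46]. Theorem 2.1 of [DJMM] is the case $n=2$ of the following result, without finite generation.

**Theorem A.** *For every $n\ge1$ there is a finitely generated group with exactly $n$ maximal locally soluble normal subgroups.*

To our knowledge, the proof in [DJMM] is the only previous one for $n=2$. Its group is $K\rtimes\mathbb Z^2$, where $K$ is a product of two groups of infinite unitriangular matrices, built from two partial orders on $\mathbb Z^2$. Local solubility is proved by tracking supports and estimating commutators in a filtration. Maximality is proved by working beyond the support of a given element, extracting a transvection by a double commutator calculation, and pushing it down the derived series.

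We keep two ideas from [DJMM]: the shape $K\rtimes \mathbb Z^2$, with one subgroup over each axis, and the use of unitriangular matrices to detect insolubility. The new step is to define $K$ by the relations that the argument needs.

- Local solubility becomes immediate from the definition.
- Maximality follows by mapping $K$ onto a finite $2$-group.
- The infinite matrices, partial orders, support estimates, filtration and double commutator all disappear.

Our relations are modelled on Milnor's reduced free groups [M], in which each generator commutes with its conjugates, and on their coloured variants in link homotopy.

### Horizontal class transpositions

For a permutation $\pi$ of $\{0,\dots,m-1\}$, let $\pi_m$ be the permutation of $\mathbb Z$ given by
$$tm+r\mapsto tm+\pi(r)\qquad(t\in\mathbb Z,\ 0\le r<m).$$
These permutations form a group $\mathrm{CT}_m\cong S_m$, generated by the *horizontal class transpositions* $(r\ s)_m$. Clearly $\mathrm{CT}_m\le \mathrm{CT}_N$ when $m\mid N$.

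**Theorem B.** *For all $m,n\ge3$ we have $\langle \mathrm{CT}_m,\mathrm{CT}_n\rangle=\mathrm{CT}_{\operatorname{lcm}(m,n)}$. Consequently, for $k\ge4$,*
$$\langle \mathrm{CT}_2,\dots,\mathrm{CT}_k\rangle\cong S_{\operatorname{lcm}(2,\dots,k)}.$$

The second statement was conjectured by Bardakov and Iskra [BI] and is Problem 21.8 of [KM]. We know of two previous proofs.

- Pan [P] starts from a computer calculation for $k=4$ and proves $6$-transitivity. He then uses the fact that a finite $6$-transitive group contains the alternating group, which rests on the classification of finite simple groups.
- The proof of [DJMM, Theorem 6.1] uses eleven identities in $S_{12}$, a primitivity lemma, a $3$-cycle lemma with separate cases for primes and higher prime powers, and Jordan's theorem.

Our proof gives the stronger two-modulus statement. It needs no primitivity, multiple transitivity, Jordan's theorem or computer calculation. From [DJMM] we borrow the idea of finding a $3$-cycle from a commutator, the cubing trick for the moduli $3$ and $4$, and the final parity count.

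### Facts used

Beyond the definitions, we use two textbook facts. Maximal subgroups of a finite $2$-group are normal. The cycles $(0\ 1\ i)$ with $2\le i\le j$ generate the alternating group on $\{0,\dots,j\}$.

## 2. Proof of Theorem A

We first record three standard properties of unitriangular matrices. We write $U^{(s)}$ for the $s$-th derived subgroup of $U$.

**Lemma.** *For every $s\ge 0$ there is a group $U=\langle t_1,\dots,t_d\rangle$ such that:*

1. *the normal closure of each $t_j$ is abelian;*
2. *no proper subgroup of $U$ contains a conjugate of every $t_j$;*
3. *$U^{(s)}\ne1$.*

*Proof.* Let $d=2^s$. Use matrices over $\mathbb F_2$ with rows and columns indexed by $0,\dots,d$, and put $t_j=I+E_{j-1,j}$. These matrices are upper unitriangular, so they generate a finite $2$-group $U$.

(1) The matrices $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$ with diagonal blocks of sizes $j$ and $d+1-j$ form an abelian group. It contains $t_j$ and is normalised by $U$.

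(2) A maximal subgroup of $U$ is normal. If it contained a conjugate of every $t_j$, it would contain every $t_j$, which is impossible.

(3) We have $[I+E_{ab},\,I+E_{bc}]=I+E_{ac}$ for $a<b<c$. By induction on $r$, the group $U^{(r)}$ contains $I+E_{ab}$ whenever $b-a=2^r$. So $I+E_{0d}\in U^{(s)}$. ∎

**The group.** Let $D_1,\dots,D_n$ be the coordinate axes of $\mathbb Z^n$, and call their cosets *lines*. For $n=2$ the lines are the rows and columns of the grid.

Let $K$ be the group with generators $x_p$ $(p\in\mathbb Z^n)$, subject to the following relations:

> for each line $\ell$, the normal closure $A_\ell$ of $\{x_p:p\in\ell\}$ is abelian.

Explicitly, $[x_p,\,wx_qw^{-1}]=1$ for every word $w$ and all points $p,q$, equal or not, on a common line. Translations permute the lines, so $v\in\mathbb Z^n$ acts on $K$ by $x_p\mapsto x_{p+v}$. Put
$$G=K\rtimes\mathbb Z^n,\qquad M_i=K\rtimes D_i .$$

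The group $G$ is generated by $x_0$ and a basis of $\mathbb Z^n$. The subgroups $M_i$ are normal, and none contains another. It therefore suffices to show that each $M_i$ is locally soluble and that every locally soluble normal subgroup lies in some $M_i$.

**Step 1. Each $M_i$ is locally soluble.**

A finite subset of $M_i$ involves only finitely many generators $x_p$. Their indices lie on finitely many cosets $\ell_1,\dots,\ell_r$ of $D_i$. Each $A_{\ell_j}$ is abelian, normal in $K$, and normalised by $D_i$. Hence the subset lies in the soluble group $(A_{\ell_1}\cdots A_{\ell_r})\rtimes D_i$.

**Step 2. If $g\in G$ lies in no $M_i$, then $g$ and $h=x_0gx_0^{-1}$ generate an insoluble group $H$.**

Let $v$ be the image of $g$ in $\mathbb Z^n$. It lies on no axis, so no line contains two of the distinct nonzero points $v,2v,3v,\dots$. Given $s$, take $U$ from the Lemma and set
$$\rho(x_{jv})=t_j\quad(1\le j\le d),\qquad \rho(x_p)=1\quad\text{for all other }p.$$
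On each line, at most one generator has a nontrivial image. By (1), the relations of $K$ are respected, so we obtain a homomorphism $\rho\colon K\to U$.

For $1\le j\le d$, the group $H\cap K$ contains
$$g^jh^{-j}=(g^jx_0g^{-j})\,x_0^{-1}.$$
Here $g^jx_0g^{-j}$ is conjugate in $K$ to $x_{jv}$, because $g^j$ has image $jv$ in $\mathbb Z^n$. Also $\rho(x_0)=1$. Thus $\rho(H\cap K)$ contains a conjugate of every $t_j$, and it equals $U$ by (2). Now (3) gives $H^{(s)}\neq1$. Since $s$ was arbitrary, $H$ is insoluble.

**Step 3. Every locally soluble normal subgroup $N$ lies in some $M_i$.**

If $g\in N$, then $\langle g,\,x_0gx_0^{-1}\rangle$ lies in $N$ and so is soluble. By Step 2, the image of $N$ in $\mathbb Z^n$ lies in the union of the axes. This image is a subgroup, and a sum of two nonzero vectors on different axes lies on no axis. So the image lies in a single $D_i$, and $N\le M_i$. This proves Theorem A. ∎

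**Remark.** The same proof works for a free abelian group of any rank. So every nonzero cardinal is the number of maximal locally soluble normal subgroups of some group.

For finite $n$, three generators suffice. Replace $\mathbb Z^n$ by $\mathbb Z^2$, and let $D_1,\dots,D_n$ be distinct maximal cyclic subgroups. Steps 1 and 2 are unchanged. In Step 3, a subgroup containing independent vectors $a,b$ contains the pairwise non-proportional vectors $a+jb$ $(j\in\mathbb Z)$, so it cannot lie in $D_1\cup\dots\cup D_n$.

## 3. Proof of Theorem B

We may assume $m>n\ge3$. Put $N=\operatorname{lcm}(m,n)$ and $\Gamma=\langle \mathrm{CT}_m,\mathrm{CT}_n\rangle\le\mathrm{CT}_N$. Identify $\mathrm{CT}_N$ with the symmetric group on $\{0,\dots,N-1\}$. Products are composed from right to left.

**Step 1. $\Gamma$ contains $(0\ 1\ 2)$.**

If $m=4$, then $n=3$, and
$$(0\ 1)_3\,(2\ 3)_4=(0\ 1)(2\ 4\ 3)(9\ 10\ 11)$$
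has cube $(0\ 1)$. Conjugating by $\mathrm{CT}_3$ gives $(1\ 2)$, and so $(0\ 1\ 2)\in\Gamma$.

Now let $m\ge5$, and put $a=(1\ 2)_m$ and $b=(0\ 1)_n$. Then $a$ is the product of the transpositions $(x+1\ \ x+2)$, where $x$ runs over the multiples of $m$ in $[0,N)$. Conjugation by $b$ turns this transposition into
$$
\begin{cases}
(x\ \ x+2)&\text{if }x\equiv0\pmod n,\\
(x+1\ \ x+3)&\text{if }x\equiv-2\pmod n,\\
(x+1\ \ x+2)&\text{otherwise.}
\end{cases}
$$
The multiples of $m$ in $[0,N)$ are distinct modulo $n$. So the first case occurs only for $x=0$, and the second for at most one value $x=y$, where $y\ge m$. Therefore
$$c:=a\cdot bab=(0\ 1\ 2)\,z,$$
where $z$ is either trivial or a $3$-cycle on $\{y+1,y+2,y+3\}$.

The involution $e=(0\ 4)_m$ fixes every point moved by $z$. Hence
$$c^{-1}\cdot ece=(0\ 2\ 1)(4\ 1\ 2)=(0\ 2\ 4).$$
Conjugating by a suitable element of $\mathrm{CT}_m$ gives $(0\ 1\ 2)\in\Gamma$.

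**Step 2. $\Gamma$ contains the alternating group.**

Let $\mathrm{Alt}_j$ be the alternating group on $\{0,\dots,j-1\}$, fixing all other points. By Step 1, $\mathrm{Alt}_3\le\Gamma$. Suppose that $\mathrm{Alt}_j\le\Gamma$, where $3\le j<N$.

Some $q\in\{m,n\}$ does not divide $j$. Let $r\ge1$ be the remainder of $j$ modulo $q$. Then $t=(r-1\ \ r)_q$ is a product of disjoint transpositions of consecutive integers, one of which is $(j-1\ \ j)$. So $t$ maps $\{0,\dots,j-1\}$ onto $\{0,\dots,j-2,j\}$. It follows that
$$(0\ 1\ j)\in t\,\mathrm{Alt}_j\,t^{-1}\le\Gamma,$$
and hence $\mathrm{Alt}_{j+1}\le\Gamma$. By induction, $\mathrm{Alt}_N\le\Gamma$.

**Step 3. $\Gamma$ contains an odd permutation.**

The elements $(0\ 1)_m$ and $(0\ 1)_n$ are products of $N/m$ and $N/n$ transpositions respectively. These two numbers are coprime, so at least one is odd. Thus $\Gamma=\mathrm{CT}_N$.

**The second statement.** Put $L_k=\operatorname{lcm}(2,\dots,k)$. Since $\mathrm{CT}_2\le\mathrm{CT}_4$, we have $\langle\mathrm{CT}_2,\mathrm{CT}_3,\mathrm{CT}_4\rangle=\mathrm{CT}_{12}$. For $k\ge5$, induction gives
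$$\langle\mathrm{CT}_2,\dots,\mathrm{CT}_k\rangle=\langle\mathrm{CT}_{L_{k-1}},\mathrm{CT}_k\rangle=\mathrm{CT}_{L_k}\cong S_{L_k}.\qquad∎$$
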